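# The Heine–Borel theorem for cuts, by finite chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasaura gave a Heine–Borel theorem for cuts in affine logic, and an intuitionistic version for one-sided reals, assuming propositional impredicativity. We derive both from one short lemma about the rationals that can be reached by a finite chain of overlapping intervals. The proof is predicative, and the chain it produces is the finite subcover. We also show that the printed affine statement needs a correction for the intervals $(q,\infty)$, and we prove the corrected forms.

## 1. Introduction

### Known results

Building on Shulman's affine constructive mathematics [5], Kasaura [4] gives the Heine–Borel theorem for a rational interval $[a,b]$ in three forms.

* **Filter form** (Theorem 31). The set of cuts $[a,b]$ is compact in affine logic.
* **Covering form** (Corollary 32). In affine logic, every cover of $[a,b]$ by rational open intervals has a finite subcover.
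* **Intuitionistic form** (Theorem 37 and Corollaries 38–39, verified in Rocq). A family of rational intervals that covers $[a,b]$ in the sense of lowercuts has a finite subcover. Lowercuts and uppercuts give the same notion of cover.

We know of no other proofs of these statements. The earlier constructive Heine–Borel theorems of Fourman–Grayson [3] and Cederquist–Negri [2] concern point-free covers.

Kasaura takes the supremum of those $r$ for which $[a,r]$ is finitely covered, or has its complement in the filter. To move past this supremum he uses a splitting lemma for half-open intervals and multiplicative unions (Lemma 30). The covering form then passes through an auxiliary filter (Lemma 13 and Proposition 16). The intuitionistic form needs the splitting lemma again, for complemented subsets.

The condition "$[a,r]$ is finitely covered" quantifies over all cuts, so the supremum is defined impredicatively. Kasaura regards this impredicativity as essential, and notes that his proof gives no way to specify the subcover.

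### What is new

We use a different cut: the supremum of the rationals reachable from $a$ by a finite chain of intervals. This cut avoids every given interval *by construction*, because that interval can be appended to a chain. The main step of the earlier proof therefore becomes immediate. In addition:

1. One lemma gives all three forms. The splitting lemma, half-open intervals and the auxiliary filter are not needed.
2. Impredicativity is not needed.
3. The intuitionistic conclusion is stronger. Covering is equivalent to the existence of a finite list of indices satisfying explicit rational inequalities.

Chains of overlapping intervals are an old device in classical proofs of Heine–Borel; see Borel [1] and, for a modern treatment, Spain [6]. Finitary descriptions of covers also underlie the point-free results [2, 3]. Our contribution is to use chains to define the cut at which Kasaura's hypotheses are tested. We use his definitions but none of his results.

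### A necessary correction

The basis in [4] includes the intervals $(q,\infty)$, with $y<\infty$ declared true for every cut $y$. With that convention **the printed filter form is unprovable**. It is equivalent to $\forall P\,(P\multimap{!P})$, which fails in Shulman's model (Theorem 5(c)). The last step of the proof in [4], "$r\le x$, which contradicts $x<r$", requires $r$ to be finite.

Theorem 2 below is the statement that his argument does establish. It keeps his definition of compactness and all his basic intervals with finite right endpoint. For his full basis, Theorem 5 proves the printed statement with one "$!$" deleted, and also with one "$!$" inserted. The covering and intuitionistic forms are unaffected, and we prove them exactly as stated.

## 2. Definitions

Except in Section 4, we work in affine logic. Negation $P^\perp$ is involutive and contraposition is valid. A hypothesis may be used at most once, unless it has the form $!P$. A conclusion $Q$ derived only from hypotheses of that form may be strengthened to $!Q$; this rule is called *promotion*. Comparisons between rationals are decidable, so they may be reused freely.

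Subsets are predicates. We write $y\notin s$ for $(y\in s)^\perp$, and put
$$s^c=\{y\mid y\notin s\},\qquad s\boxtimes t=\{y\mid y\in s\otimes y\in t\},\qquad (s\subseteq t):=\forall y\,(y\in s\multimap y\in t).$$

A **cut** $y$ is a predicate on $\mathbb Q$, written $c<y$, that is lower and upwards-open:
$$c<d\otimes d<y\ \vdash\ c<y,\qquad\qquad c<y\ \vdash\ \exists d\,(c<d\otimes d<y).$$
The other comparisons with a rational are
$$(r\le y):=\forall c\,(c<r\multimap c<y),\qquad (y<r):=(r\le y)^\perp,\qquad (y\le c):=(c<y)^\perp .$$
We take $-\infty<y$ to be true.

Fix $a,b\in\mathbb Q$, and let $[a,b]=\{y\mid a\le y\otimes y\le b\}$. A **basic interval** is a set $(q,r)=\{y\mid q<y\otimes y<r\}$, given by endpoints $q\in\mathbb Q\cup\{-\infty\}$ and $r\in\mathbb Q$. By these definitions, lying outside an interval is an implication:
$$y\notin(q,r)\ \equiv\ (q<y\multimap r\le y),\qquad\qquad y\notin[a,b]\ \equiv\ (a\le y\multimap b<y).\tag{1}$$

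Let $\mathcal F$ be a set of sets of cuts. The formula $\mathbf{Fil}(\mathcal F)$ asserts, under a "$!$", that $\mathcal F$ contains the set of all cuts and that, for all $s,t$,
$$s\in\mathcal F\otimes s\subseteq t\multimap t\in\mathcal F,\qquad\qquad s\in\mathcal F\otimes t\in\mathcal F\multimap s\boxtimes t\in\mathcal F .$$
With $I$ ranging over basic intervals, closure, cluster points and compactness are defined by
$$\begin{aligned}
y\in\operatorname{cl}t&:=\forall I\,(t\subseteq I^c\multimap y\notin I),\\
\mathbf{Clst}(\mathcal F,y)&:=\forall t\,(t\in\mathcal F\multimap y\in\operatorname{cl}t),\\
\mathbf{Cpt}(s)&:=\forall\mathcal F\,\big(\mathbf{Fil}(\mathcal F)\multimap s^c\notin\mathcal F\multimap\exists y\,(y\in s\otimes{!\mathbf{Clst}(\mathcal F,y)})\big).
\end{aligned}$$
The first line is the definition $\operatorname{cl}t=(\operatorname{int}t^c)^c$ of [4], with the negation moved inside.

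## 3. The proof

A **chain to $c$** is a list of basic intervals $(q_1,r_1),\dots,(q_n,r_n)$, with $n\ge0$, such that
$$q_{i+1}<r_i\quad(0\le i\le n),\qquad\text{where } r_0:=a,\quad q_{n+1}:=c.\tag{2}$$
In particular, the empty list is a chain to every $c<a$, including $c=-\infty$.

**Lemma 1.** Let $(I_\alpha)_{\alpha:A}$ be a family of basic intervals, and let $N$ be a predicate on $A$. Then
$$(c<x):=\exists n\,\exists\alpha_1,\dots,\alpha_n\,\big((I_{\alpha_1},\dots,I_{\alpha_n}\text{ is a chain to }c)\otimes N(\alpha_1)\otimes\dots\otimes N(\alpha_n)\big)$$
defines a cut $x$, and the following hold.

* **(a)** $a\le x$.
* **(b)** $N(\alpha)\vdash x\notin I_\alpha$ for every $\alpha$.
* **(c)** If $J_1,\dots,J_n$ is a chain to $b$, then $y\notin J_1\otimes\dots\otimes y\notin J_n\vdash y\notin[a,b]$ for every cut $y$.

*Proof.* The number $c$ occurs only in the inequality $c<r_n$. It can be decreased, or increased to $(c+r_n)/2$, without changing the list. So $x$ is a cut.

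(a) The empty list is a chain to every $c<a$.

(b) Appending $I_\alpha=(q,r)$ to a chain to $q$ gives a chain to every $c<r$. Hence $N(\alpha)\otimes q<x\vdash r\le x$, which is the claim by (1).

(c) Write $J_i=(q_i,r_i)$. By (2), $r_i\le y$ implies $q_{i+1}<y$. By (1), the hypothesis $y\notin J_i$ turns $q_i<y$ into $r_i\le y$. Composing these implications leads from $a\le y$ to $b<y$, and uses each hypothesis once. ∎

**Theorem 2 (filter form).** $\mathbf{Cpt}([a,b])$ holds for all $a,b\in\mathbb Q$.

*Proof.* Assume $\mathbf{Fil}(\mathcal F)$. Apply Lemma 1 to the family of all basic intervals, with $N(I):=(I^c\in\mathcal F)$. By monotonicity and (b),
$$t\in\mathcal F\otimes t\subseteq I^c\ \vdash\ I^c\in\mathcal F\ \vdash\ x\notin I .$$
This proves $\mathbf{Clst}(\mathcal F,x)$ from $\mathbf{Fil}(\mathcal F)$ alone, so promotion gives $!\mathbf{Clst}(\mathcal F,x)$.

If $b<x$, there is a chain $J_1,\dots,J_n$ to $b$ with $\bigotimes_i(J_i^c\in\mathcal F)$. Then $J_1^c\boxtimes\dots\boxtimes J_n^c\in\mathcal F$, and (c) gives $[a,b]^c\in\mathcal F$. By contraposition,
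$$[a,b]^c\notin\mathcal F\ \vdash\ x\le b.\tag{3}$$
Together with (a), this gives $x\in[a,b]$. ∎

**Theorem 3 (covering form).** Let $(I_\alpha)_{\alpha:A}$ be basic intervals such that $\forall y\,\big(y\in[a,b]\multimap{?\exists\alpha}\;y\in I_\alpha\big)$. Then there are $\alpha_1,\dots,\alpha_n$ such that
$$\forall y\,\big(y\in[a,b]\multimap y\in I_{\alpha_1}\mathbin{⅋}\cdots\mathbin{⅋}y\in I_{\alpha_n}\big).$$

*Proof.* Apply Lemma 1 with $N$ always true. By (b) and promotion we have $!\forall\alpha\;x\notin I_\alpha$, which is the negation of $?\exists\alpha\;x\in I_\alpha$. One use of the hypothesis therefore gives $x\notin[a,b]$. By (1) and (a) we get $b<x$, so some list $I_{\alpha_1},\dots,I_{\alpha_n}$ is a chain to $b$. The conclusion is the contrapositive of (c). ∎

## 4. The intuitionistic form

This section uses intuitionistic logic. We first recall the definitions from [4, §6].

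A *lowercut* is a lower, upwards-open set $L\subseteq\mathbb Q$. An *uppercut* is an upper, downwards-open set $U\subseteq\mathbb Q$. Put
$$\overline L=\{r\mid\forall c<r,\ c\in L\},\qquad\overline U=\{q\mid\forall c>q,\ c\in U\}.$$
For a family $I_\alpha=(q_\alpha,r_\alpha)$ with rational endpoints, indexed by any type $A$, the two covering conditions are as follows.

* **CovL.** For every lowercut $L$: if $q_\alpha\in L\to r_\alpha\in\overline L$ for all $\alpha$, then $a\in\overline L\to b\in L$.
* **CovU.** For every uppercut $U$: if $r_\alpha\in U\to q_\alpha\in\overline U$ for all $\alpha$, then $b\in\overline U\to a\in U$.

A *cut* is now a pair $y=(L,U)$ with every element of $L$ less than every element of $U$. We write $c<y$, $c\le y$, $y<c$, $y\le c$ for membership of $c$ in $L,\overline L,U,\overline U$ respectively. An interval is a pair of disjoint sets of cuts:
$$\begin{aligned}
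(q,r)^+&=\{y\mid q<y\wedge y<r\},&(q,r)^-&=\{y\mid(q<y\to r\le y)\wedge(y<r\to y\le q)\},\\
[a,b]^+&=\{y\mid a\le y\wedge y\le b\},&[a,b]^-&=\{y\mid(a\le y\to b<y)\wedge(y\le b\to y<a)\}.
\end{aligned}$$
For such pairs, $S\subseteq T$ means $S^+\subseteq T^+$ and $T^-\subseteq S^-$. Their multiplicative union is
$$S\boxplus T=\big(\{y\mid(y\in S^-\to y\in T^+)\wedge(y\in T^-\to y\in S^+)\},\ S^-\cap T^-\big),$$
and the empty union is $(\emptyset,\text{all cuts})$. Unfolding by induction on $n$, the inclusion $[a,b]\subseteq J_1\boxplus\dots\boxplus J_n$ says that every cut $y$ satisfies:

* **(−)** If $y\in J_i^-$ for all $i$, then $y\in[a,b]^-$.
* **(+)** If $y\in[a,b]^+$, then $n\ge1$, and $y\in J_k^+$ whenever $y\in J_i^-$ for all $i\ne k$.

**Theorem 4.** The following are equivalent.

1. CovL.
2. Some list $I_{\alpha_1},\dots,I_{\alpha_n}$ is a chain to $b$.
3. Some list satisfies $[a,b]\subseteq I_{\alpha_1}\boxplus\dots\boxplus I_{\alpha_n}$.
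4. CovU.

*Proof.* **1 ⇒ 2.** As in Lemma 1, the set
$$L=\{c\mid\text{some list }I_{\alpha_1},\dots,I_{\alpha_n}\text{ is a chain to }c\}\tag{4}$$
is a lowercut. The empty chain gives $a\in\overline L$. Appending $I_\alpha$ gives $q_\alpha\in L\to r_\alpha\in\overline L$. So CovL gives $b\in L$.

**2 ⇒ 3.** Write the chain as $J_i=(q_i,r_i)$, with $r_0=a$ and $q_{n+1}=b$. By (2), we have $r_i\le y\to q_{i+1}<y$ and $y\le q_{i+1}\to y<r_i$. Composing along the chain from either end gives:

* if $a\le y$ and $y\in J_i^-$ for all $i<k$, then $q_k<y$ (for $1\le k\le n+1$);
* if $y\le b$ and $y\in J_i^-$ for all $i>k$, then $y<r_k$ (for $0\le k\le n$).

The extreme cases $k=n+1$ and $k=0$ give (−). The cases $1\le k\le n$ give (+) when $n\ge1$. When $n=0$, (−) puts every cut in $[a,b]^-$, so $[a,b]^+$ is empty and (+) is vacuous.

**3 ⇒ 1.** If $L$ satisfies the premise of CovL, then the cut $(L,\emptyset)$ lies in every $I_\alpha^-$. Now (−) gives $a\in\overline L\to b\in L$.

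**2 ⇔ 4.** Apply 1 ⇔ 2 after the reflection $c\mapsto-c$. This exchanges CovL and CovU, and it preserves (2) once the list is reversed. ∎

The implication 1 ⇒ 3 is Theorem 37 of [4], and 1 ⇔ 4 is Corollary 39. Applying 2 ⇒ 1 to the finite subfamily in the chain shows that this subfamily satisfies CovL. That is Corollary 38, the Heine–Borel theorem for lowercuts.

**Predicativity and the explicit subcover.** Definition (4) quantifies only over finite lists of indices, and the condition on a list is decidable. The definition in Lemma 1 involves, in addition, only the given predicate $N$. Neither introduces a quantifier over cuts, subsets or propositions.

In particular, the proof of Theorem 4 is valid in Martin-Löf type theory, with $A$ in a universe, predicates valued in that universe, and $\exists$ read as $\Sigma$ throughout. A proof of CovL, applied once to (4), then returns the list of indices. If existence is instead truncated and $A=\mathbb N$, the list can still be computed by enumerating lists and testing (2).

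## 5. The intervals $(q,\infty)$

This section justifies the correction stated in the introduction. Nothing above depends on it.

We return to affine logic and add the intervals $(q,\infty)=\{y\mid q<y\}$ to the basis, as in [4]. Write $\operatorname{cl}_\infty$, $\mathbf{Clst}_\infty$ and $\mathbf{Cpt}_\infty$ for the resulting notions. The printed Theorem 31 of [4] asserts $\mathbf{Cpt}_\infty([a,b])$ for all rational $a,b$.

**Theorem 5.** Let $H$ denote $[a,b]^c\notin\mathcal F$.

* **(a)** $\mathbf{Fil}(\mathcal F)\otimes H\ \vdash\ \exists z\,\big(z\in[a,b]\otimes\mathbf{Clst}_\infty(\mathcal F,z)\big)$.
* **(b)** $\mathbf{Fil}(\mathcal F)\otimes{!H}\ \vdash\ \exists z\,\big(z\in[a,b]\otimes{!\mathbf{Clst}_\infty(\mathcal F,z)}\big)$.
* **(c)** If $a\le b$, then $\mathbf{Cpt}_\infty([a,b])$ is equivalent to $\forall P\,(P\multimap{!P})$, which is not provable in affine logic.

*Proof.* **(a) and (b).** Let $x$ be the cut from the proof of Theorem 2. If $b<a$, then $b<x$, so (3) refutes $H$ and both claims hold. Suppose $a\le b$, and define the cut $z=\min(x,b)$ by
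$$(c<z):=c<b\otimes c<x.$$
Then $z\in[a,b]$, without any use of $H$.

By monotonicity of $\mathcal F$, to prove $\mathbf{Clst}_\infty(\mathcal F,z)$ it suffices to derive $z\notin(q,r)$ from $(q,r)^c\in\mathcal F$. So assume $(q,r)^c\in\mathcal F$ and $q<z$. The latter gives $q<x$. There are two cases.

* If $r\le b$, Lemma 1(b) gives $r\le x$, and hence $r\le z$, as required by (1).
* If $b<r\le\infty$, put $r'=\min(r,b+1)$. Then $(q,r')^c\in\mathcal F$ by monotonicity. Lemma 1(b) gives $r'\le x$, and hence $b<x$. By (3), this contradicts $H$.

We have derived $\mathbf{Clst}_\infty(\mathcal F,z)$ from $\mathbf{Fil}(\mathcal F)$ and one use of $H$. This proves (a), and promotion gives (b).

**(c).** If $P\multimap{!P}$ holds for all $P$, take $P=H$ and apply (b).

Conversely, given $P$, regard $a$ as a cut and put
$$\mathcal F=\{t\mid P^\perp\oplus a\in t\}.$$
This is a filter. It contains the set of all cuts. In each of the other two axioms, either some premise supplies $P^\perp$, which gives the conclusion, or $a$ belongs to the resulting set.

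Since $a\in[a,b]$, both $H$ and $\emptyset\notin\mathcal F$ are equivalent to $P$. Since $(-\infty,\infty)$ contains every cut, $\operatorname{cl}_\infty\emptyset$ is empty. Taking $t=\emptyset$ in the definition of a cluster point therefore gives
$$\mathbf{Clst}_\infty(\mathcal F,y)\vdash P,\qquad\text{and hence}\qquad{!\mathbf{Clst}_\infty(\mathcal F,y)}\vdash{!P}.$$
Thus $\mathbf{Cpt}_\infty([a,b])\vdash P\multimap{!P}$.

For unprovability we use Shulman's antithesis interpretation [5]. It interprets propositions as pairs $(P^+,P^-)$ of incompatible intuitionistic propositions, and the positive part of every affine theorem is true. The positive part of $P\multimap{!P}$ implies $\neg P^+\to P^-$. This fails when $P^+$ and $P^-$ are both false. ∎
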